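# Complete minimal surfaces through prescribed points: a short fixed-point proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Castro-Infantes proved that any map from a closed discrete subset of an open Riemann surface to $\mathbb R^n$, $n\ge3$, extends to a complete conformal minimal immersion whose Gauss map is nondegenerate and omits $n$ hyperplanes in general position. We give a short proof of this theorem and of its companion on immersions with $n-2$ prescribed components. An explicit formula solves all period and interpolation conditions approximately on a graph, and one application of Schauder's theorem solves them exactly. We also recover the versions with prescribed flux, approximation and jet interpolation.

## 1. Introduction

Throughout, $M$ is a connected open Riemann surface, $\Lambda\subset M$ is closed and discrete, and $n\ge3$. The flux of a harmonic map $X$ is $\mathrm{Flux}_X(\gamma)=\operatorname{Im}\int_\gamma2\partial X$. (The factor 2, omitted in [10], is immaterial.) The Gauss map of a conformal minimal immersion $X:M\to\mathbb R^n$ is $[\partial X]:M\to\mathbb{CP}^{n-1}$. It is *nondegenerate* if its image lies in no hyperplane.

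We prove the following results of Castro-Infantes [10].

**Theorem A** ([10, Theorems 1.1 and 5.2]). *For every map $F:\Lambda\to\mathbb R^n$ and every homomorphism $\mathfrak p:H_1(M;\mathbb Z)\to\mathbb R^n$, there is a complete conformal minimal immersion $X:M\to\mathbb R^n$ with $X|_\Lambda=F$ and $\mathrm{Flux}_X=\mathfrak p$ whose Gauss map is nondegenerate and omits $n$ hyperplanes in general position. For $n=3$, the unit normal omits two antipodal points.*

**Theorem B** ([10, Theorem 1.3]). *For every nonconstant harmonic map $H=(H_3,\dots,H_n):M\to\mathbb R^{n-2}$ and every map $F:\Lambda\to\mathbb R^2$, there is a complete conformal minimal immersion $X=(X_1,X_2,H):M\to\mathbb R^n$ with $(X_1,X_2)|_\Lambda=F$.*

These are proved in Sections 2 and 3. Section 4 adds approximation and jet interpolation to Theorem B, as in [10, Theorem 5.1]. That statement needs an extra hypothesis in one degenerate case, which we supply and show to be necessary.

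### Previous work

For $\Lambda=\emptyset$, Theorems A and B are due to Alarcón, Fernández and López [2, 3]. Interpolation without the conditions on the Gauss map or the components is due to Alarcón and Castro-Infantes [1].

The proof in [10] combines these works by induction over an exhaustion of $M$. Each step extends the Weierstrass data across new arcs, makes them nondegenerate, embeds them in a period dominating spray as in [4], approximates them with control of their zeros, and corrects the periods. It then inserts a labyrinth and repeats the approximation and correction. The general theory in [5, Chapter 3] follows the same scheme, and I know of no proof of Theorem A or B that departs from it. Alarcón and López [7] replace the induction for completeness by a Baire argument. However, they take the Runge theorem for minimal surfaces as input, and they work in the space of all conformal minimal immersions, without the present constraints.

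### What is new

The contribution is the proof. The nonlinear problem is solved only once, on all of $M$, within a single affine family $u_0+\sum t_ju_j$ of holomorphic functions. By formula (2) below, the period map of this family is close to the identity, and every member gives a complete metric.

Theorems A and B therefore need no induction on Weierstrass data, no analysis of changes of topology, no nondegeneracy or rank argument for the periods, and no implicit function theorem. The only recursive approximation is the classical linear one of Carleman, which we prove in Lemma 4. From minimal surface theory we use only the Weierstrass representation.

Several ingredients are borrowed:

- The deformation $(e^u\alpha,e^{-u}\beta)$ is of López–Ros type [16], and the pairing of coordinates in Theorem A is from [3].
- Our spirals are a one-piece version of the Jorge–Xavier labyrinth [14].
- Prescribing integrals by rapid oscillation is the idea of Gromov's convex integration, applied to periods in [12, 6].
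- Exponential multipliers go back to Gunning–Narasimhan [13] and Kusunoki–Sainouchi [15]. Their theorems follow from Proposition 1 and are not used.

### Classical tools

A *hole* of a closed set $S\subset M$ is a relatively compact component of $M\setminus S$. Let $\mathcal A(S)$ denote the continuous functions on $S$ that are holomorphic in its interior. Besides basic differential topology (Sard's and de Rham's theorems, and smooth triangulations), we use three facts.

- **Bishop's theorem** [8]. If $S$ is compact and has no holes, then $\mathcal O(M)$ is uniformly dense in $\mathcal A(S)$.
- **Schauder's theorem.** Every continuous self-map of the Hilbert cube $T=\{t\in\mathbb C^{\mathbb N}:|t_j|\le1\text{ for all }j\}$, with the product topology, has a fixed point.
- **The Weierstrass and Mittag-Leffler theorems** [11, §26]. Every effective divisor on $M$ is the divisor of a holomorphic function and of a holomorphic 1-form. Finite jets of a holomorphic function can be prescribed on $\Lambda$, and $H^1(M,\mathcal O)=0$. Before Section 4 we need only a holomorphic 1-form without zeros.

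## 2. The key proposition

For smooth closed complex 1-forms on $M$, write $\eta\sim\eta'$ if $\eta-\eta'=dh$ for some function $h$ vanishing on $\Lambda$.

**Proposition 1.** *Let $\alpha,\beta,\omega$ be holomorphic 1-forms on $M$, none identically zero, and let $\sigma,\tau$ be smooth closed complex 1-forms. There is $u\in\mathcal O(M)$ such that $e^u\alpha\sim\sigma$, $e^{-u}\beta\sim\tau$, and*
$$\int\big(|e^u\alpha|+|\omega|\big)=\infty\quad\text{along every divergent path.}\tag{1}$$

### 2.1. Spirals

**Lemma 2.** *There are a locally finite family of disjoint closed discs $D_\nu\subset M$ and real numbers $c_\nu$ such that (1) holds whenever $\operatorname{Re}u\ge c_\nu$ on each $D_\nu$. Moreover, $M$ has a smooth triangulation in which the points of $\Lambda$ are vertices and each $D_\nu$ lies in an open triangle.*

*Proof.* Take a smooth proper function $\rho:M\to[0,\infty)$. Choose disjoint compact intervals of regular values, tending to infinity, whose preimages avoid $\Lambda$ and the zeros of $\alpha$ and $\omega$. The components of these preimages form a locally finite family of disjoint annuli, and every divergent path crosses infinitely many of them. It suffices to give each crossing length at least 1.

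Identify one annulus smoothly with $(\mathbb R/\mathbb Z)\times[0,1]$, with coordinates $(x,y)$. On it, $|\alpha|,|\omega|\ge\delta(|dx|+|dy|)$ for some $\delta>0$. Take $N\ge2+1/\delta$ and put
$$D=\{x-Ny\in[0,\tfrac12]\bmod1\},\qquad c=\log(2N/\delta).$$
The spiral strip $D$ is a rectangle in the coordinates $(x-Ny,\,y)$, hence a closed disc.

Along a crossing, lift $x$ to $\mathbb R$. If the end values of $x-Ny$ differ by at most 2, then those of $x$ differ by at least $N-2$, so $\int|\omega|\ge1$. Otherwise $x-Ny$ runs through an interval $[k,k+\frac12]$ with $k\in\mathbb Z$. This gives a subarc in $D$ with $\int(|dx|+|dy|)\ge1/(2N)$. If $\operatorname{Re}u\ge c$ on $D$, then $\int|e^u\alpha|\ge1$ on this subarc.

Now take any smooth triangulation, and subdivide it so that the points of $\Lambda$ are vertices. Enlarge the discs slightly to a locally finite family of disjoint open rectangles missing $\Lambda$. A diffeomorphism supported in these rectangles shrinks each disc into an open triangle. Pull the triangulation back by this diffeomorphism. ∎

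### 2.2. A graph carrying all the conditions

Orient the edges of the triangulation. They span the space $W$ of finite real 1-chains modulo boundaries. Choose a set $\mathcal B$ of edges that is a basis of $W$, and let $\Gamma$ be the union of these edges and all the vertices.

**(G1)** *A closed form $\eta$ with $\int_\gamma\eta=0$ for all $\gamma\in\mathcal B$ satisfies $\eta\sim0$.*

Indeed, by Stokes' theorem $\eta$ integrates to zero over every edge, hence over every path between vertices. So it has a primitive vanishing at all vertices.

**(G2)** *$\Gamma$ has no holes.*

Indeed, the sum of the positively oriented triangles in a hole would be a finite 2-chain with boundary supported in $\Gamma$. This boundary is nonzero because $M$ is connected and noncompact. That contradicts the independence of $\mathcal B$.

### 2.3. An explicit solution on one edge

**Lemma 3.** *Let $\gamma$ be an edge and $A,B\in\mathbb C$. There are continuous functions $f,f',f''$ on $\gamma$, vanishing near its endpoints, such that for all $|s|,|s'|\le1$ the function $h=f+sf'+s'f''$ satisfies*
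$$\Big|\int_\gamma e^h\alpha-A-s\Big|<\frac12,\qquad\Big|\int_\gamma e^{-h}\beta-B-s'\Big|<\frac12 .$$

*Proof.* Parametrize $\gamma$ by $x\in[0,1]$. The forms $\alpha,\beta$ have finitely many zeros on $\gamma$. So there are continuous complex functions $\lambda,\mu$, with disjoint compact supports in $(0,1)$, such that $\int_\gamma\lambda\alpha=\int_\gamma\mu\beta=1$. Put $a=A+s$, $b=B+s'$, $w=e^{iNx}$, and
$$h=iNx+a\lambda w^{-1}-b\mu w.\tag{2}$$
This is affine in $(s,s')$. Since $\lambda\mu=0$,
$$e^{h}=w\big(e^{a\lambda/w}+e^{-b\mu w}-1\big),\qquad e^{-h}=w^{-1}\big(e^{-a\lambda/w}+e^{b\mu w}-1\big).$$
Expand in powers of $w$. Both series converge uniformly in $x,s,s',N$, and their constant terms are $a\lambda$ and $b\mu$ respectively. By the Riemann–Lebesgue lemma, the integral of every other term tends to zero as $N\to\infty$. Hence
$$\int_\gamma e^h\alpha\to a,\qquad\int_\gamma e^{-h}\beta\to b,$$
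uniformly in $s,s'$. Fix $N$ so that both errors are less than $1/4$.

Finally, multiply the term $iNx$ in (2) by a real cutoff function that vanishes near $0$ and $1$, and equals 1 outside two short end intervals on which $\lambda=\mu=0$. On these intervals $|e^{\pm h}|=1$ before and after the change. If they are short enough, the integrals change by less than $1/4$. ∎

### 2.4. Carleman approximation

The next lemma is a standard form of Carleman approximation (compare [9]). For Theorems A and B we need only the case $\Sigma=\Gamma$.

**Lemma 4.** *Let $\Sigma$ be a subcomplex without holes that misses the discs $D_\nu$ and contains only finitely many triangles. Put $E=\Sigma\cup\bigcup D_\nu$. Let $f_0,f_1,\ldots\in\mathcal A(E)$ have a locally finite family of supports, and let $\varepsilon:M\to(0,1)$ be continuous. Then there are $u_j\in\mathcal O(M)$ such that $\sum|u_j|$ converges locally uniformly on $M$ and $\sum|u_j-f_j|\le\varepsilon$ on $E$.*

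*Proof.* Let $C$ be a finite subcomplex. Since $\Sigma$ has no holes, each hole of $C\cup\Sigma$ contains an open triangle whose closure meets $C$. So there are finitely many holes, and we can add their closures to $C$. Thus $M$ has an exhaustion by finite subcomplexes $C_m\subset\operatorname{int}C_{m+1}$ such that $C_m\cup\Sigma$ has no holes. We take $C_0$ to be the union of the triangles of $\Sigma$, possibly empty.

Put $E_m=C_m\cup E$. Its interior is $\operatorname{int}C_m\cup\bigcup\operatorname{int}D_\nu$. The compact set $E_m\cap C_{m+2}$ has no holes. Indeed, it arises from $C_m\cup\Sigma$ by deleting a nowhere dense set and then adding finitely many disjoint closed discs lying in the complement. Neither operation creates a hole.

Given $h_m\in\mathcal A(E_m)$, use Bishop's theorem to approximate it on $E_m\cap C_{m+2}$ by some $G\in\mathcal O(M)$. Take a continuous $\chi:M\to[0,1]$ that equals 1 on $C_{m+1}$, and vanishes off $C_{m+2}$ and on the discs not contained in $C_{m+1}$. Then
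$$h_{m+1}=\chi G+(1-\chi)h_m\in\mathcal A(E_{m+1}).$$
For any given $\delta>0$ we can arrange that $|h_{m+1}-h_m|\le2^{-m-1}\delta\varepsilon$ on $E_m$. Iterating and passing to the limit, we obtain a function in $\mathcal O(M)$ within $\delta\varepsilon$ of $h_m$ on $E_m$.

By local finiteness, there are integers $m(j)\to\infty$ such that, for each $j$, either $m(j)=0$ or $f_j=0$ on $E\cap C_{m(j)}$. Extend $f_j$ by zero to $E_{m(j)}$, and approximate it there within $2^{-j-1}\varepsilon$ by $u_j\in\mathcal O(M)$. Both conclusions follow. ∎

### 2.5. Proof of Proposition 1

To each $\gamma\in\mathcal B$ attach the two functionals
$$h\mapsto\int_\gamma(e^h\alpha-\sigma),\qquad h\mapsto\int_\gamma(e^{-h}\beta-\tau),$$
and list all of them as $P_1,P_2,\ldots$. Apply Lemma 3 to each $\gamma\in\mathcal B$, with $A=\int_\gamma\sigma$ and $B=\int_\gamma\tau$. Define functions on $E=\Gamma\cup\bigcup D_\nu$ as follows.

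- Let $f_0$ equal the function $f$ of Lemma 3 on each edge, $0$ at the vertices, and $c_\nu+1$ on $D_\nu$.
- If $P_j$ is the first (respectively second) functional of $\gamma$, let $f_j$ equal $f'$ (respectively $f''$) on $\gamma$, and $0$ elsewhere.

These functions lie in $\mathcal A(E)$, and their supports form a locally finite family. For $t\in T$ put $f^t=f_0+\sum_{j\ge1}t_jf_j$. Lemma 3 says that
$$|P_j(f^t)-t_j|<\tfrac12\qquad\text{for all }t\in T\text{ and all }j.\tag{3}$$

The edges form a locally finite family, and on each edge the functions $f^t$ are uniformly bounded. So there is a continuous $\varepsilon:M\to(0,1)$, independent of $t$, such that $|h-f^t|\le\varepsilon$ on $E$ implies $|P_j(h)-P_j(f^t)|\le\frac12$ for all $j$. Take the $u_j$ from Lemma 4 and put
$$u^t=u_0+\sum_{j\ge1}t_ju_j\in\mathcal O(M).$$
This depends continuously on $t\in T$, and $|u^t-f^t|\le\varepsilon$ on $E$. By (3),
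$$t\longmapsto\big(t_j-P_j(u^t)\big)_{j\ge1}$$
is a continuous map of $T$ into itself. Let $t$ be a fixed point and put $u=u^t$.

Then $P_j(u)=0$ for all $j$, so (G1) gives $e^u\alpha\sim\sigma$ and $e^{-u}\beta\sim\tau$. Also $\operatorname{Re}u\ge c_\nu$ on $D_\nu$, so Lemma 2 gives (1). ∎

## 3. Proofs of Theorems A and B

We use the Weierstrass representation in the following form. Let $F:M\to\mathbb R^n$ be smooth, let $\psi$ be a closed $\mathbb R^n$-valued 1-form, and put $\Psi=dF+i\psi$. Suppose that $\Phi=(\phi_1,\dots,\phi_n)$ is a holomorphic 1-form such that
$$\Phi\text{ has no zeros},\qquad\sum_j\phi_j^2=0,\qquad\Phi\sim\Psi.\tag{4}$$
Write $\Phi-\Psi=dh$ with $h|_\Lambda=0$. Then $X=F+\operatorname{Re}h$ satisfies $2\partial X=\Phi$. So $X$ is a conformal minimal immersion with metric $\frac12|\Phi|^2$. It equals $F$ on $\Lambda$, and its flux is given by the periods of $\psi$.

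**Proof of Theorem A.** Choose $\psi$ with periods $\mathfrak p$. After subtracting an exact form, we may assume that $\psi$ vanishes on a small disc $\Delta$ missing $\Lambda$. Add distinct points $q_0,\dots,q_n\in\Delta$ to $\Lambda$. Set $F(q_0)=0$, and let $F(q_1),\dots,F(q_n)$ be the standard basis of $\mathbb R^n$. Extend $F$ smoothly to $M$ and put $\Psi=dF+i\psi$.

Let $\theta$ be a holomorphic 1-form without zeros. If $n$ is odd, use Proposition 1 to replace $\theta$ by a form $e^u\theta\sim\Psi_n$, and put $\phi_n=\theta$.

Let $m=\lfloor n/2\rfloor$. Choose nonzero constants $\kappa_1,\dots,\kappa_m$ whose sum is $-1$ if $n$ is odd, and $0$ if $n$ is even (in which case $m\ge2$). For each $j\le m$, apply Proposition 1 with
$$\alpha=\omega=\theta,\qquad\beta=\kappa_j\theta,\qquad\sigma=\Psi_{2j-1}+i\Psi_{2j},\qquad\tau=\Psi_{2j-1}-i\Psi_{2j}.$$
Call the resulting function $v_j$, and define $\phi_{2j-1},\phi_{2j}$ by
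$$\phi_{2j-1}+i\phi_{2j}=e^{v_j}\theta,\qquad\phi_{2j-1}-i\phi_{2j}=\kappa_je^{-v_j}\theta.\tag{5}$$
Then $\phi_{2j-1}^2+\phi_{2j}^2=\kappa_j\theta^2$, and (4) holds. We obtain an immersion $X$ with the required values and flux. It is complete by (1), because $|e^{v_1}\theta|^2\le2|\Phi|^2$ and $|\kappa_1||\theta|^2\le|\Phi|^2$.

By (5), the Gauss map omits the hyperplanes $z_{2j-1}\pm iz_{2j}=0$ for $j\le m$. If $n$ is odd, it also omits $z_n=0$. These $n$ linear forms are independent, so the hyperplanes are in general position.

The integrals of $\Phi$ from $q_0$ to $q_1,\dots,q_n$ within $\Delta$ form the standard basis of $\mathbb C^n$. Hence no nonzero linear form annihilates $\Phi$, and the Gauss map is nondegenerate. Finally, if $n=3$ then $2\partial X_3=\theta$ has no zeros, so the unit normal is never vertical. ∎

**Proof of Theorem B.** For $j\ge3$ put $F_j=H_j$ and $\Psi_j=\phi_j=2\partial H_j$. Let $\omega$ be one of these forms that is not identically zero, and put
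$$Q=-(\phi_3^2+\dots+\phi_n^2).$$
Take a holomorphic 1-form $\alpha$ without zeros and put $\beta=Q/\alpha$. Extend $(F_1,F_2)$ smoothly to $M$ and take $(\psi_1,\psi_2)=(dF_2,-dF_1)$. Put $\sigma=\Psi_1+i\Psi_2$ and $\tau=\Psi_1-i\Psi_2$, and note that $\tau=0$.

Proposition 1 gives $u$ satisfying (1), $e^u\alpha\sim\sigma$ and $e^{-u}\beta\sim\tau$. (If $\beta\equiv0$, the last condition is automatic, and we apply the proposition with $\alpha$ in place of $\beta$.) Define $\phi_1,\phi_2$ by
$$\phi_1+i\phi_2=e^u\alpha,\qquad\phi_1-i\phi_2=e^{-u}\beta.\tag{6}$$
Then (4) holds. Taking $h_j=0$ for $j\ge3$, we obtain $X=(X_1,X_2,H)$ with the required values. It is complete by (1), because $|e^u\alpha|+|\omega|\le3|\Phi|$. ∎

## 4. Approximation and jets

Keep $H$ and $Q$ as above. Let $K\subset M$ be a nonempty smoothly bounded compact domain without holes, not necessarily connected.

**Theorem C** (compare [10, Theorem 5.1]). *Let $Y=(Y_1,Y_2,H)$ be a conformal minimal immersion of a neighbourhood of $K\cup\Lambda$, and let $k:\Lambda\to\{1,2,\dots\}$. Let $\mathfrak p:H_1(M;\mathbb Z)\to\mathbb R^n$ be a homomorphism that equals $\mathrm{Flux}_Y$ on loops in $K$ and satisfies $(\mathfrak p_3,\dots,\mathfrak p_n)=\mathrm{Flux}_H$. If $Q\equiv0$, assume also that $\mathfrak p_1=\mathfrak p_2=0$ and that one of $Y_1\pm iY_2$ is holomorphic.*

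*Then $Y$ is a uniform limit on $K$ of complete conformal minimal immersions $X=(X_1,X_2,H):M\to\mathbb R^n$ that have flux $\mathfrak p$ and the same $k(p)$-jet as $Y$ at each $p\in\Lambda$.*

**The case $Q\equiv0$.** The extra hypothesis is absent from [10], where it is asserted that $Q\not\equiv0$ for nonconstant $H$. This is true for $n=3$, but it fails for $H=(\operatorname{Re}z,\operatorname{Im}z)$.

If $Q\equiv0$, every solution satisfies $\partial(X_1+iX_2)\cdot\partial(X_1-iX_2)=0$. So one of $X_1\pm iX_2$ is holomorphic on $M$, which forces $\mathfrak p_1=\mathfrak p_2=0$. For example, there is no solution if $M=\mathbb C\setminus\{0\}$, $H=(\operatorname{Re}z,\operatorname{Im}z)$, $Y=(H,H)$, $K$ is a disc and $\mathfrak p_1\ne0$.

Moreover, if the conclusion holds, one sign occurs along a sequence of solutions converging to $Y$ on $K$. The extra hypothesis then holds once $Y$ is replaced near $\Lambda\setminus K$ by one of these solutions, which does not change the prescribed jets. Thus Theorem C covers every case in which the statement in [10] is true.

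For the proof, we modify finitely many of the functions $f_j$ of §2.5.

**Proposition 5.** *In Proposition 1, suppose that $e^v\alpha=\sigma$ and $e^{-v}\beta=\tau$ on $K$, where $v$ is holomorphic near $K$. Let $g\in\mathcal O(M)$ have no zeros outside $\Lambda$, and suppose that $v/g$ is holomorphic. Then $u$ can be chosen in $g\,\mathcal O(M)$ and arbitrarily close to $v$ on $K$.*

*Proof.* **The graph.** In Lemma 2, take the annuli and rectangles disjoint from $K$, and start from a triangulation in which $K$ is a subcomplex. Among the edges of $K$, choose a basis $\mathcal B_K$ of their span in $W$, and extend it to $\mathcal B$.

Then $\Sigma=K\cup\Gamma$ has no holes. Indeed, $\mathcal B\setminus\mathcal B_K$ is independent modulo the edges of $K$, so the boundary chain of a hole would be supported in $K$. The triangles of that hole would then fill a hole of $K$, and there is none.

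**The edges in $K$.** Number the functionals so that $P=(P_1,\dots,P_l)$ are those of $\mathcal B_K$. Then $P(v)=0$.

We first arrange that $e^{2v}\alpha/\beta$ is nonconstant on each component of $K$, by a dimension count also used in [10]. Take an $(l+1)$-dimensional subspace of $g\,\mathcal O(M)$ containing no nonzero constant. On it, the $l$ holomorphic equations $P(v+h)=0$ cannot have $h=0$ as an isolated solution. Replace $v$ by $v+h$ for a small nonzero solution $h$. The ratio becomes nonconstant on the components where it was constant, and stays nonconstant on the others. We still have $P(v)=0$.

By the identity theorem, $e^v\alpha$ and $e^{-v}\beta$ are now linearly independent on each edge of $\mathcal B_K$. Hence the differential
$$dP_v(h)=\Big(\int_\gamma he^v\alpha,\ -\int_\gamma he^{-v}\beta\Big)_{\gamma\in\mathcal B_K}$$
maps the continuous functions on these edges that vanish near the vertices onto $\mathbb C^l$. The union of these edges has no holes, as in (G2). Bishop's theorem, applied to $h/g$, therefore shows that $dP_v$ also maps $g\,\mathcal O(M)$ onto $\mathbb C^l$.

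Choose $v_1,\dots,v_l\in g\,\mathcal O(M)$ that are mapped to the standard basis. For all small $r>0$,
$$\Big|r^{-1}P_j\Big(v+r\sum_{m\le l}t_mv_m\Big)-t_j\Big|<\frac12\qquad(t\in T,\ j\le l).$$
Fix such an $r$, and replace $P_j$ by $r^{-1}P_j$ for $j\le l$.

**The fixed point.** On $E=\Sigma\cup\bigcup D_\nu$, define $f_0$ and the $f_j$ with $j>l$ as in §2.5, using the edges of $\mathcal B\setminus\mathcal B_K$ and the value $0$ on $K$. Let $\chi:M\to[0,1]$ be continuous, equal to 1 on $K$, and supported in a small neighbourhood of $K$ that misses the discs. Add $\chi v$ to $f_0$, and put $f_j=r\chi v_j$ for $1\le j\le l$.

Then (3) holds for $j\le l$. Only finitely many other edges are affected, and they meet $K$ at most in their endpoints. The changes in their integrals tend to zero, uniformly in $t$, as the support of $\chi$ shrinks to $K$. So we can keep (3) for $j>l$ as well.

All the quotients $f_j/g$ belong to $\mathcal A(E)$, since the functions from Lemma 3 vanish near the vertices. Choose $\varepsilon$ as in §2.5. Apply Lemma 4 to the $f_j/g$ with tolerance $\varepsilon/(1+|g|)$, and multiply the resulting functions by $g$. The fixed-point argument of §2.5 now gives a solution $u\in g\,\mathcal O(M)$ with
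$$|u-v|\le r\sum_{m\le l}|v_m|+\varepsilon\quad\text{on }K.$$
The right side can be made arbitrarily small. ∎

**Proof of Theorem C.** Add a point of each component of $K$ to $\Lambda$, with $k=1$ at the new points. Let $g\in\mathcal O(M)$ vanish exactly on $\Lambda$, to order $k(p)+1$ at $p$.

If $Q\equiv0$, we may assume after a reflection that $Y_1+iY_2$ is holomorphic. Adding a small generic multiple of $g$ to it, we may also assume that it is nowhere locally constant. This preserves the prescribed jets, and $Y$ remains an immersion near $K\cup\Lambda$.

Put $\alpha_0=2\partial(Y_1+iY_2)$ and $\beta_0=2\partial(Y_1-iY_2)$. Then $\alpha_0\beta_0=Q$, and in all cases $\alpha_0$ has isolated zeros. Choose a holomorphic 1-form $\alpha$ on $M$ whose zeros, with multiplicity, are exactly the zeros of $\alpha_0$ in $K\cup\Lambda$.

All components of the bordered surface $M\setminus\operatorname{int}K$ are noncompact, so $H^2(M,K;\mathbb Z)=0$. Thus $H^1(M;\mathbb Z)\to H^1(K;\mathbb Z)$ is onto. Since $H^1(M,\mathcal O)=0$, every class in $H^1(M;\mathbb Z)$ is given by the winding numbers of a holomorphic function without zeros. After multiplying $\alpha$ by a suitable such function, we therefore have
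$$\alpha_0=e^v\alpha,\qquad v\text{ holomorphic near }K\cup\Lambda.$$
Take $h\in\mathcal O(M)$ with the same $k(p)$-jet as $v$ at each $p\in\Lambda$, and replace $(\alpha,v)$ by $(e^h\alpha,v-h)$. Now $v/g$ is holomorphic. The form $\beta=Q/\alpha$ is holomorphic on $M$, and $\beta_0=e^{-v}\beta$.

Choose a smooth map $(F_1,F_2)$ on $M$ equal to $(Y_1,Y_2)$ near $K\cup\Lambda$. Choose closed real forms $\psi_1,\psi_2$ with periods $\mathfrak p_1,\mathfrak p_2$. By the flux hypothesis, we may subtract exact forms so that $\psi_j=\operatorname{Im}2\partial Y_j$ near $K$. If $Q\equiv0$, take $(\psi_1,\psi_2)=(dF_2,-dF_1)$, which has these properties. Define $\Psi,\sigma,\tau,\omega$ from these data as in the proof of Theorem B. Then $\sigma=\alpha_0$ and $\tau=\beta_0$ on $K$.

Apply Proposition 5 to obtain $u$. (If $Q\equiv0$, then $\beta=\tau=0$ and the condition on $\beta$ is automatic. In that case, apply the proposition with $\beta$ replaced by $\alpha$, and $\tau$ replaced by a closed form equal to $e^{-v}\alpha$ on $K$. Such a form exists because $H^1(M;\mathbb C)\to H^1(K;\mathbb C)$ is onto.)

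Define $\Phi$ by (6). It has no zeros off $K\cup\Lambda$, because $\alpha$ has none there. It has no zeros on $K\cup\Lambda$, because $Y$ is an immersion and
$$\phi_1+i\phi_2=e^{u-v}\alpha_0,\qquad\phi_1-i\phi_2=e^{v-u}\beta_0.\tag{7}$$
As in Theorem B, we obtain a complete conformal minimal immersion $X=(X_1,X_2,H)$, with flux $\mathfrak p$ and with $X=Y$ on $\Lambda$.

Since $g$ divides $u-v$, (7) shows that $X$ has the prescribed jets. It also shows that $dX$ is as close to $dY$ on $K$ as we wish. Since $X=Y$ at a point of each component of $K$, the map $X$ approximates $Y$ uniformly on $K$. ∎

## References

1. A. Alarcón, I. Castro-Infantes, *Interpolation by conformal minimal surfaces and directed holomorphic curves*, Anal. PDE 12 (2019), 561–604.
2. A. Alarcón, I. Fernández, F. J. López, *Complete minimal surfaces and harmonic functions*, Comment. Math. Helv. 87 (2012); arXiv:0910.4284.
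3. A. Alarcón, I. Fernández, F. J. López, *Harmonic mappings and conformal minimal immersions of Riemann surfaces into $\mathbb R^N$*, Calc. Var. Partial Differential Equations 47 (2013); arXiv:1007.3124.
4. A. Alarcón, F. Forstnerič, *Null curves and directed immersions of open Riemann surfaces*, Invent. Math. 196 (2014).
5. A. Alarcón, F. Forstnerič, F. J. López, *Minimal Surfaces from a Complex Analytic Viewpoint*, Springer, 2021.
6. A. Alarcón, F. Lárusson, *Representing de Rham cohomology classes on an open Riemann surface by holomorphic forms*, arXiv:1704.03082.
7. A. Alarcón, F. J. López, *Generic properties of minimal surfaces*, arXiv:2412.11563.
8. E. Bishop, *Subalgebras of functions on a Riemann surface*, Pacific J. Math. 8 (1958), 29–50.
9. A. Boivin, *Carleman approximation on Riemann surfaces*, Math. Ann. 275 (1986).
10. I. Castro-Infantes, *Interpolation by complete minimal surfaces whose Gauss map misses two points*, arXiv:1912.12429. Theorem numbers and comments refer to the arXiv text.
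11. O. Forster, *Lectures on Riemann Surfaces*, Springer, 1981.
12. F. Forstnerič, F. Lárusson, *The parametric h-principle for minimal surfaces in $\mathbb R^n$ and null curves in $\mathbb C^n$*, Comm. Anal. Geom. 27 (2019).
13. R. C. Gunning, R. Narasimhan, *Immersion of open Riemann surfaces*, Math. Ann. 174 (1967).
14. L. P. Jorge, F. Xavier, *A complete minimal surface in $\mathbb R^3$ between two parallel planes*, Ann. of Math. 112 (1980).
15. Y. Kusunoki, Y. Sainouchi, *Holomorphic differentials on open Riemann surfaces*, J. Math. Kyoto Univ. 11 (1971).
16. F. J. López, A. Ros, *On embedded complete minimal surfaces of genus zero*, J. Differential Geom. 33 (1991).
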